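\documentclass{amsart}

\usepackage{mathrsfs,amssymb,amsfonts}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cz}{{\mathbb C}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\dbar}{d\hspace*{-0.08em}\bar{}\hspace*{0.1em}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\spk}[1]{\langle#1\rangle}

\begin{document}
\title[$\scrR$-boundedness in Boutet de Monvel's calculus]%
{An elementary proof of $\scrR$-boundedness\\ in Boutet de Monvel's calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

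\begin{abstract}
Denk and Seiler proved that parameter-dependent operators of nonpositive order, type zero and regularity
at least $1/2$ in Boutet de Monvel's calculus form $\scrR$-bounded families in $L_p$. We give a short proof
of their theorem. It rests on the observation that a Green symbol kernel of regularity $1/2$ is pointwise
dominated by the Hilbert kernel $1/(x_n+y_n)$. Weak and strong parameter-dependence can thus be treated
together, by means of Hilbert's inequality and Mikhlin's theorem for Hilbert space valued functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Maximal $L_p$-regularity of a linear parabolic problem is usually established through its resolvent. By the
theorem of Weis \cite{weis}, what has to be verified is an $\scrR$-bounded version of the sectorial resolvent
estimate. For differential boundary value problems this was carried out by Denk, Hieber, Pr\"uss \cite{dhp}.
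Non-local problems, such as the reduced Stokes system of Grubb, Solonnikov \cite{gs}, have resolvents
in Grubb's parameter-dependent version \cite{grubb} of the calculus of Boutet de Monvel \cite{bdm}.
On the half-space, the operators in question are sums
 $$P(\tau,\mu)=A_+(\tau,\mu)+G(\tau,\mu),\qquad (\tau,\mu)\in\rz\times\Sigma,$$
of a truncated pseudodifferential operator and a (singular) Green operator. Here $\mu$ is a spectral
parameter in a sector $\Sigma$, and $\tau$ is an additional covariable. For differential problems $G$ depends
\emph{strongly} on the parameters. For non-local problems the dependence is in general only \emph{weak}, and
is quantified by a number $\nu$, the regularity. The Stokes problem leads to $\nu=1/2$.

The subject of this note is the main result of Denk, Seiler \cite[Theorem~4.4]{ds}.\footnote{All references
to \cite{ds} follow the numbering of the arXiv version.} The operator classes are defined in
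Section~\ref{sec:calculus}, and the complete statement is Theorem~\ref{thm:main}.

\begin{theorem}[Denk, Seiler]\label{thm:intro}
Let $1<p<\infty$, and let $P(\tau,\mu)$ have order $d\le0$, type $0$ and regularity $\nu\ge1/2$. Then, for
all $j$ and $\gamma$, the operators
 $$\spk{\tau,\mu}^{-d}\spk{\tau}^{j}\spk{\mu}^{|\gamma|}D_\tau^jD_\mu^\gamma P(\tau,\mu),
   \qquad(\tau,\mu)\in\rz\times\Sigma,$$
form an $\scrR$-bounded subset of $\scrL(L_p(\rz^n_+))$. For strongly parameter-dependent $P$ the same is
true with the larger weight $\spk{\tau,\mu}^{-d+j+|\gamma|}$.
\end{theorem}

The proof in \cite{ds} has two branches. In the strong case the symbol kernel of $G$ is bounded by
$C/(x_n+y_n)$, and the multiplier theorem of Girardi, Weis \cite{gw} is applied. In the weak case it is noted
there that this kernel bound seems to require $\nu\ge1$. The authors therefore turn to two theorems of Grubb,
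Kokholm \cite{gk}, one on boundary symbols in weighted $L_2$-spaces and one on the position of $L_p$ between
real interpolation spaces. They combine these with the adjoints of the calculus and with results of Kalton,
Kunstmann, Weis \cite{kkw} on interpolation and duality of $\scrR$-bounded sets. In both branches, variable
coefficients are handled by the tensor product method of Denk, Krainer \cite{dk}. We know of no other proof
in the weak case. Later work by Hummel \cite{hummel} and by Denk, Lindemulder, Seiler \cite{dls} concerns
the $\scrR$-boundedness of Poisson operators.

We show that the bound $C/(x_n+y_n)$ does hold for regularity $1/2$, see Proposition~\ref{prop:kernel}.
A weighted Sobolev inequality gives it for all derivatives of the symbol kernel with respect to the covariables,
and gives it for the kernel itself when the covariables are large. The remaining case follows by one integration
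in $\tau$. After that, Theorem~\ref{thm:intro} is a consequence of Mikhlin's theorem and Hilbert's inequality.
None of the tools listed in the previous paragraph is needed, nor is any result of the calculus: we use only
the estimates that define the symbol classes. The proof also shows that the classical behaviour in $x$ assumed
in \cite{ds} can be dropped, and that $\nu>|\frac12-\frac1p|$ suffices for a fixed $p$.

The new point is Proposition~\ref{prop:kernel}; the techniques around it are well known. Domination by the
Hilbert kernel is a standard way to estimate boundary terms, cf.\ Seeley \cite{seeley}, Denk, Hieber,
Pr\"uss \cite{dhp}, Shibata, Shimizu \cite{ss} and \cite[Theorem~4.1]{ds}. Our Sobolev inequality is a
weighted form of the one written down in \cite{ds} after that theorem. Integrating a derivative in the
covariable is also how positive regularity yields H\"older continuity of homogeneous symbols in \cite{grubb}.
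The reduction of $\scrR$-bounds to diagonal operators on $\ell_2$-valued functions is used, for example,
in \cite[Section~3]{dls}.

\section{Some facts on $\scrR$-boundedness}\label{sec:rbounded}

Throughout, $1<p<\infty$, $D=-i\partial$ and $\spk{\xi}=(1+|\xi|^2)^{1/2}$. Let $\Omega$ be an open subset of
Euclidean space. A set $T\subset\scrL(L_p(\Omega))$ is $\scrR$-bounded if
 $$\sum_{z\in\{\pm1\}^N}\Big\|\sum_{j=1}^Nz_jA_ju_j\Big\|_p^p
   \le C^p\sum_{z\in\{\pm1\}^N}\Big\|\sum_{j=1}^Nz_ju_j\Big\|_p^p$$
for all $N$, all $A_j\in T$ and all $u_j\in L_p(\Omega)$. The least such $C$ is the $\scrR$-bound $\scrR(T)$.
By Fubini's theorem and Khintchine's inequality, $\scrR(T)$ is comparable, with constants depending only
on $p$, to the least $C$ such that
\begin{equation}\label{eq:square}
 \|(A_1u_1,\ldots,A_Nu_N)\|_p\le C\,\|(u_1,\ldots,u_N)\|_p .
\end{equation}
Here and below, $\|\cdot\|_p$ also denotes the norm of $L_p(\Omega,\cz^N)$, where $\cz^N$ carries the
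Euclidean norm. It is enough to test \eqref{eq:square} on $u_j\in\scrC^\infty_c(\Omega)$.

We quote two classical results. The first is the Hilbert space valued Mikhlin theorem, see Bergh,
L\"ofstr\"om \cite[Theorem~6.1.6]{bl}, applied to $\cz^N\subset\ell_2$. The second is Hilbert's inequality,
see Hardy, Littlewood, P\'olya \cite[Theorem~316]{hlp}.

\begin{theorem}\label{thm:mikhlin}
Let $b:\rz^n\to\scrL(\cz^N)$ be smooth with $|\xi|^{|\alpha|}\|D^\alpha b(\xi)\|\le1$ for $|\alpha|\le n$.
Then $\|b(D)u\|_p\le C\|u\|_p$ for $u\in\scrS(\rz^n,\cz^N)$, where $C$ depends only on $n$ and $p$.
\end{theorem}

\begin{theorem}\label{thm:hilbert}
The integral operator with kernel $1/(s+t)$ is bounded in $L_p(\rz_+)$.
\end{theorem}

For a smooth function $a$ on $\rz^n\times\rz^n$ put
\begin{align*}
 [\op(a)u](x)&=\int e^{ix\xi}a(x,\xi)\widehat u(\xi)\,\dbar\xi,\qquad \dbar\xi=(2\pi)^{-n/2}d\xi,\\
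 |a|_*&=\sup\big\{\spk{\xi}^{|\alpha|}|D_x^\beta D_\xi^\alpha a(x,\xi)|:\;
 x,\xi\in\rz^n,\ |\alpha|\le3n,\ |\beta|\le n\big\}.
\end{align*}
The next lemma says that bounded sets of zero order symbols give $\scrR$-bounded sets of operators. This
is known; much more general results are in Portal, \v{S}trkalj \cite{ps}. To keep the note self-contained we
deduce it from Theorem~\ref{thm:mikhlin}, by the usual device of freezing coefficients with Sobolev's embedding.

\begin{lemma}\label{lem:pseudo}
There is a constant $C=C(n,p)$ such that, for all $N$ and $u_j\in\scrS(\rz^n)$,
 $$\|(\op(a_1)u_1,\ldots,\op(a_N)u_N)\|_p\le C\max_j|a_j|_*\;\|(u_1,\ldots,u_N)\|_p.$$
\end{lemma}

\begin{proof}
Assume $|a_j|_*\le1$, and let $a=\mathrm{diag}(a_1,\ldots,a_N)$ and $u=(u_1,\ldots,u_N)$. For $z\in\rz^n$ and
$|\beta|\le n$ put $b_{z,\beta}(\xi)=D_z^\beta a(z,\xi)$ and $q_z(x)=\spk{x-z}^{2n}$. As $q_z$ is a polynomial,
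Leibniz' formula reads
 $$b_{z,\beta}(D)u=\sum_{|\alpha|\le2n}\frac1{\alpha!}\,(D^\alpha q_z)\,
   (\partial_\xi^\alpha b_{z,\beta})(D)\,(u/q_z).$$
Since $|D^\alpha q_z|\le Cq_z$, Theorem~\ref{thm:mikhlin} gives
\begin{equation}\label{eq:weighted}
 \|q_z^{-1}\,b_{z,\beta}(D)u\|_p\le C\,\|q_z^{-1}u\|_p .
\end{equation}
Now fix $x$. The function $F(z)=[a(z,D)u](x)$ satisfies $F(x)=[\op(a)u](x)$ and
$D^\beta F(z)=[b_{z,\beta}(D)u](x)$. Apply Sobolev's embedding $W^n_p\subset L_\infty$ on the ball $|z-x|<1$
to the component of $F$ in the direction of $F(x)$. Because $q_z(x)\le2^n$ on this ball, we get
 $$|[\op(a)u](x)|^p\le C\sum_{|\beta|\le n}\int_{\rz^n}\big|q_z(x)^{-1}[b_{z,\beta}(D)u](x)\big|^p\,dz .$$
Integration in $x$ and \eqref{eq:weighted} yield
 $$\|\op(a)u\|_p^p\le C\iint\spk{x-z}^{-2np}|u(x)|^p\,dx\,dz= C'\,\|u\|_p^p.\qedhere$$
\end{proof}

We shall use the lemma in dimensions $n$ and $n-1$. In dimension zero it is trivial.

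\section{Operators of type zero with parameters}\label{sec:calculus}

Let $\Sigma\subset\rz^2$ be a closed sector with vertex $0$. Smoothness on $\Sigma$ means smoothness in the
interior, with all derivatives continuous up to the boundary. Points of the half-space $\rz^n_+$ are written
$x=(x',x_n)$ with $x_n>0$. Operators are first defined on $\scrC^\infty_c(\rz^n_+)$ and then extended by
continuity. In each symbol class, the best constants in the defining estimates serve as semi-norms.

\subsection{Pseudodifferential operators}

For $d\in\rz$, the class $S^d$ consists of the smooth functions $a$ on $\rz^n\times\rz^n\times\rz\times\Sigma$
such that, for all orders of derivatives,
\begin{equation}\label{eq:symbol}
 |D_x^\beta D_\xi^\alpha D_\tau^jD_\mu^\gamma a(x,\xi,\tau,\mu)|
 \le C\spk{\xi,\tau,\mu}^{d-|\alpha|-j-|\gamma|}.
\end{equation}
With $a$ we associate $A_+(\tau,\mu)=r_+\op(a(\cdot,\cdot,\tau,\mu))e_+$, where $e_+$ is extension by zero
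and $r_+$ is restriction to $\rz^n_+$.

\subsection{Green operators}

We abbreviate
 $$\eta=(\xi',\tau)\in\rz^{n-1}\times\rz,\qquad \kappa=\spk{\eta,\mu},\qquad
   \varrho=\spk{\eta}/\kappa\in(0,1].$$
This is Grubb's function $\varrho$ for the covariable $\eta$. A different formula is printed in \cite{ds};
Section~\ref{sec:rho} shows that our proof covers that reading, too.

\begin{definition}\label{def:kernel}
Let $d\in\rz$ and $\nu\ge0$. The class $R^{d,\nu}$ of weakly parameter-dependent symbol kernels consists of
the smooth functions $k(x',\eta,\mu;x_n,y_n)$ with
\begin{equation}\label{eq:kernel}
\begin{split}
 \big\|x_n^\ell D_{x_n}^{\ell'}&y_n^mD_{y_n}^{m'}D_{x'}^\beta D_\eta^\alpha D_\mu^\gamma k
 \big\|_{L_2(\rz_{+,x_n}\times\rz_{+,y_n})}\\
 &\le C\big(\varrho^{\,\nu-[\ell-\ell']_+-[m-m']_+-|\alpha|}+1\big)\,
 \kappa^{\,d-\ell+\ell'-m+m'-|\alpha|-|\gamma|}
\end{split}
\end{equation}
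for all $\ell,\ell',m,m'\in\nz_0$ and all $\alpha,\beta,\gamma$, where $[s]_+=\max(s,0)$. The class $R^d$ of
strongly parameter-dependent symbol kernels is defined by the same estimates without the power of $\varrho$.
\end{definition}

By Sobolev's embedding, $k$ and its derivatives are rapidly decreasing functions of $(x_n,y_n)$. The following
continuous maps can be read off from \eqref{eq:kernel}:
\begin{gather}
 R^d\hookrightarrow R^{d,\nu}\hookrightarrow R^{d,1/2}\qquad(\nu\ge1/2),\label{eq:incl}\\
 D_{x'}^\beta D_\mu^\gamma:R^{d,\nu}\to R^{d-|\gamma|,\nu},\qquad
 D_\tau^jD_\mu^\gamma:R^d\to R^{d-j-|\gamma|}.\label{eq:deriv}
\end{gather}
The Green operator of type zero with symbol kernel $k$ is
\begin{equation}\label{eq:green}
 [G(\tau,\mu)u](x)=\int e^{ix'\xi'}\int_0^\infty k(x',\xi',\tau,\mu;x_n,y_n)\,
 (\scrF_{y'\to\xi'}u)(\xi',y_n)\,dy_n\,\dbar\xi'.
\end{equation}

\subsection{The operator classes}

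We write $B^{d,0;\nu}$ for the space of all families $A_++G$ with $a\in S^d$ and $k\in R^{d,\nu}$, and $B^{d,0}$
for the space of those with $a\in S^d$ and $k\in R^d$. Both carry the quotient topology with respect to the map
$(a,k)\mapsto A_++G$. In \cite{ds} it is required in addition that $d$ be an integer, that $a$ have the
transmission property, and that $a$ and $k$ be classical symbols of order zero in $x$ and $x'$, respectively.
The spaces denoted by $B^{d,0;\nu}$ and $B^{d,0}$ there are therefore continuously embedded in the present ones.

As in \cite{ds}, $S^d_\scrR$ denotes the space of smooth maps $P:\rz\times\Sigma\to\scrL(L_p(\rz^n_+))$ for which
all the semi-norms
\begin{equation}\label{eq:seminorm}
 \scrR\big(\{w_{j\gamma}(\tau,\mu)\,D_\tau^jD_\mu^\gamma P(\tau,\mu):\;(\tau,\mu)\in\rz\times\Sigma\}\big),
 \qquad j\in\nz_0,\ \gamma\in\nz_0^2,
\end{equation}
are finite, where $w_{j\gamma}=\spk{\tau,\mu}^{-d+j+|\gamma|}$. The space $S^d_{\scrR,w}$ is obtained by using
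instead the smaller weights $w_{j\gamma}=\spk{\tau,\mu}^{-d}\spk{\tau}^j\spk{\mu}^{|\gamma|}$.

\section{$\scrR$-boundedness of the operator families}\label{sec:main}

In this section, every constant $C$ in an estimate for a symbol or symbol kernel is a fixed multiple of a finite
sum of its semi-norms. We begin with the pointwise estimate.

\begin{proposition}\label{prop:kernel}
Let $d\le0$ and $k\in R^{d,1/2}$. Then, for all $\alpha,\beta,\gamma$,
 $$\big|D_{x'}^\beta D_\eta^\alpha D_\mu^\gamma k(x',\eta,\mu;x_n,y_n)\big|
   \le C\,\frac{\kappa^{d-|\gamma|}\spk{\eta}^{-|\alpha|}}{x_n+y_n}.$$
\end{proposition}

\begin{proof}
By \eqref{eq:deriv} we may take $\beta=0$ and $\gamma=0$. Since \eqref{eq:kernel} is symmetric in $x_n$ and
$y_n$, it suffices to prove
\begin{equation}\label{eq:goal}
 y_n\,|D_\eta^\alpha k|\le C\kappa^d\spk{\eta}^{-|\alpha|}.
\end{equation}

\textbf{Step 1.} Let $f(s,t)=D_\eta^\alpha k(x',\eta,\mu;s,t)$, and let $m\in\{0,1\}$ with $m+|\alpha|\ge1$.
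We have
 $$|f(x_n,y_n)|^2=\int_{x_n}^\infty\!\int_{y_n}^\infty\partial_s\partial_t|f|^2\,dt\,ds
   =2\,\mathrm{Re}\int_{x_n}^\infty\!\int_{y_n}^\infty\big(\bar f f_{st}+\bar f_sf_t\big)\,dt\,ds.$$
As $y_n\le t$ on the domain of integration, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sobolev}
 y_n^{2m+1}|f(x_n,y_n)|^2\le2\,\|t^mf\|\,\|t^{m+1}f_{st}\|+2\,\|t^mf_s\|\,\|t^{m+1}f_t\|,
\end{equation}
with norms in $L_2(\rz_+\times\rz_+)$. For each of these four norms, the exponent of $\varrho$ in
\eqref{eq:kernel} is $\frac12-m-|\alpha|$. It is negative, so the summand $1$ in \eqref{eq:kernel} can be
absorbed. With
 $$M=\varrho^{\frac12-m-|\alpha|}\kappa^{d-m-|\alpha|}=\kappa^{d-\frac12}\spk{\eta}^{\frac12-m-|\alpha|}$$
we obtain
 $$\|t^mf\|+\|t^{m+1}f_t\|\le CM,\qquad \|t^mf_s\|+\|t^{m+1}f_{st}\|\le C\kappa M.$$
Thus \eqref{eq:sobolev} yields $y_n^{m+1/2}|f(x_n,y_n)|\le C\kappa^{1/2}M$, that is,
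\begin{equation}\label{eq:two}
 y_n\,|D_\eta^\alpha k|\le C\kappa^d\spk{\eta}^{-|\alpha|}\,\big(y_n\spk{\eta}\big)^{\frac12-m}.
\end{equation}
If $y_n\spk{\eta}\ge1$, the choice $m=1$ gives \eqref{eq:goal}. If $y_n\spk{\eta}<1$ and $\alpha\ne0$, the choice
$m=0$ does.

\textbf{Step 2.} It remains to treat $\alpha=0$ and $y_n\spk{\eta}<1$. Then $|\tau|<1/y_n$, and after a
reflection in $\tau$ we may assume $\tau\ge0$. Write $k(\sigma)$ for the value of $k$ when $\tau$ is replaced by
$\sigma\in[\tau,1/y_n]$ and all other variables are kept fixed. Since $d\le0$, we have
$\spk{\xi',\sigma,\mu}^d\le\kappa^d$. Hence \eqref{eq:two}, first with $m=1$, $\alpha=0$ and then with $m=0$,
$|\alpha|=1$, gives
 $$y_n|k(1/y_n)|\le C\kappa^d,\qquad y_n|\partial_\sigma k(\sigma)|\le C\kappa^d\,y_n^{1/2}\sigma^{-1/2}.$$
Consequently,
 $$y_n|k(\tau)|\le C\kappa^d\Big(1+\int_0^{1/y_n}y_n^{1/2}\sigma^{-1/2}\,d\sigma\Big)=3C\kappa^d.\qedhere$$
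\end{proof}

The theorem of Denk and Seiler now follows.

\begin{theorem}\label{thm:main}
For $d\le0$, $\nu\ge1/2$ and $1<p<\infty$ there are continuous embeddings
 $$B^{d,0}\hookrightarrow S^d_\scrR,\qquad B^{d,0;\nu}\hookrightarrow S^d_{\scrR,w}.$$
\end{theorem}

\begin{proof}
Let $P=A_++G$ have symbol $a$ and symbol kernel $k$. Fix $j$ and $\gamma$, and let $w=w_{j\gamma}$ be the weight
belonging to the embedding under consideration. For the moment, $D_\tau^jD_\mu^\gamma P$ denotes the operator
obtained by differentiating $a$ and $k$.

\textbf{Step 1: The Green operator.} The operator $wD_\tau^jD_\mu^\gamma G$ has the symbol kernel
$h=wD_\tau^jD_\mu^\gamma k$. We claim that, uniformly in $(\tau,\mu)$,
\begin{equation}\label{eq:h}
 |D_{x'}^\beta D_{\xi'}^\alpha h|\le C\,\frac{\spk{\xi'}^{-|\alpha|}}{x_n+y_n}.
\end{equation}
In the weak case, apply Proposition~\ref{prop:kernel} to $k$ and note that
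$w\le\kappa^{-d+|\gamma|}\spk{\eta}^j$. In the strong case, apply it to
$D_\tau^jD_\mu^\gamma k\in R^{d-j-|\gamma|}$ and note that $w\le\kappa^{-d+j+|\gamma|}$. Both applications are
permitted by \eqref{eq:incl}.

Choose $N$ values of $(\tau,\mu)$. Let $h_1,\ldots,h_N$ be the resulting kernels and $H_1,\ldots,H_N$ the
associated operators. For $u=(u_1,\ldots,u_N)\in\scrC_c^\infty(\rz^n_+,\cz^N)$ and $v=(H_1u_1,\ldots,H_Nu_N)$,
formula \eqref{eq:green} says that
 $$v_\ell(\cdot,x_n)=\int_0^\infty\op\big(h_\ell(\cdot,\cdot\,;x_n,y_n)\big)\,u_\ell(\cdot,y_n)\,dy_n,$$
where $\op$ acts on $\rz^{n-1}$. By \eqref{eq:h}, $|h_\ell(\cdot,\cdot\,;x_n,y_n)|_*\le C/(x_n+y_n)$. Minkowski's
inequality and Lemma~\ref{lem:pseudo} therefore give
 $$\|v(\cdot,x_n)\|_p\le C\int_0^\infty\frac{\|u(\cdot,y_n)\|_p}{x_n+y_n}\,dy_n .$$
By Theorem~\ref{thm:hilbert}, $\|v\|_p\le C\|u\|_p$. This is \eqref{eq:square} for the family
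$wD_\tau^jD_\mu^\gamma G$.

\textbf{Step 2: The pseudodifferential operator.} In both cases $w\le\spk{\xi,\tau,\mu}^{-d+j+|\gamma|}$. So
\eqref{eq:symbol} implies $|wD_\tau^jD_\mu^\gamma a(\cdot,\cdot,\tau,\mu)|_*\le C$, uniformly in $(\tau,\mu)$.
Since $e_+$ and $r_+$ do not increase $\|\cdot\|_p$, Lemma~\ref{lem:pseudo} gives \eqref{eq:square} for the
family $wD_\tau^jD_\mu^\gamma A_+$.

\textbf{Step 3: Smoothness and continuity.} For $u\in\scrC_c^\infty(\rz^n_+)$ and fixed $x$, the function
$[P(\tau,\mu)u](x)$ may be differentiated under the integral sign. By Steps 1 and 2, all the operators
$D_\tau^jD_\mu^\gamma P$ are locally bounded in $\scrL(L_p(\rz^n_+))$. Taylor's formula with integral remainder,
used on convex subsets of $\rz\times\Sigma$, now shows that $P$ is smooth in the operator norm and has these
operators as its derivatives. Finally, we have bounded each semi-norm \eqref{eq:seminorm} by finitely many
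semi-norms of $a$ and $k$. Taking the infimum over all pairs $(a,k)$ that represent $P$ proves the continuity of
the embeddings.
\end{proof}

\section{Two complements}\label{sec:complements}

The proof of Theorem~\ref{thm:main} is complete and does not depend on this section.

\subsection{Regularity below $1/2$}

The number $|\frac12-\frac1p|$ is familiar from the norm estimates of Grubb, Kokholm \cite{gk}. It also results
from a small change in the argument above.

\begin{theorem}\label{thm:low}
If $d\le0$ and $|\frac12-\frac1p|<\nu\le\frac12$, then $B^{d,0;\nu}\hookrightarrow S^d_{\scrR,w}$.
\end{theorem}

\begin{proof}
Repeat Step 1 of the proof of Proposition~\ref{prop:kernel}, now with
$M=\kappa^{d-\nu}\spk{\eta}^{\nu-m-|\alpha|}$. As before, $y_n^{2m+1}|f|^2\le C\kappa M^2$. Using also
$x_n\le s$ in the derivation of \eqref{eq:sobolev}, we get
 $$x_ny_n^{2m+1}|f|^2\le2\,\|t^mf\|\,\|st^{m+1}f_{st}\|+2\,\|st^mf_s\|\,\|t^{m+1}f_t\|\le CM^2.$$
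Since $\min(\kappa,1/x_n)\le\kappa^{2\nu}x_n^{2\nu-1}$, the two bounds replace \eqref{eq:two} by
 $$x_n^{\frac12-\nu}y_n^{\frac12+\nu}\,|D_\eta^\alpha k|
   \le C\kappa^d\spk{\eta}^{-|\alpha|}\big(y_n\spk{\eta}\big)^{\nu-m}.$$
The last factor is removed as before; the integral in Step 2 becomes
$\int_0^{1/y_n}y_n^\nu\sigma^{\nu-1}\,d\sigma=1/\nu$. By symmetry in $x_n$ and $y_n$,
Proposition~\ref{prop:kernel} thus holds for $k\in R^{d,\nu}$ with $1/(x_n+y_n)$ replaced by
 $$K(x_n,y_n)=(x_ny_n)^{-1/2}\min(x_n/y_n,\,y_n/x_n)^\nu .$$
This kernel is homogeneous of degree $-1$. The substitution $y_n=tx_n$ and Minkowski's inequality show that it
defines an operator in $L_p(\rz_+)$ of norm at most $\int_0^\infty K(1,t)\,t^{-1/p}\,dt$. The integral is finite
because $\nu>|\frac12-\frac1p|$. With this in place of Theorem~\ref{thm:hilbert}, the proof of
Theorem~\ref{thm:main} applies unchanged.
\end{proof}

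\subsection{The function $\varrho$}\label{sec:rho}

In \cite[Section~3.2]{ds} the numerator of $\varrho$ is printed as $\spk{\mu}$ rather than $\spk{\xi',\tau}$.
This appears to be a misprint, since the proof given there relies on the classes of \cite{gk}. In any case, the
printed formula yields only strongly parameter-dependent kernels, so that Theorem~\ref{thm:main} holds under
both readings.

Indeed, suppose that \eqref{eq:kernel} holds with $\spk{\mu}/\kappa$ in place of $\varrho$. Fix $x'$, $\eta$ and
$\mu=|\mu|\omega$, where $\omega\in\Sigma$ is a unit vector. Let $\varphi(r)$ be the function inside the norm in
\eqref{eq:kernel}, evaluated at $\mu+r\omega$. Let $e$ be the exponent of $\kappa$ in \eqref{eq:kernel}, and put
$J=[\ell-\ell']_++[m-m']_++|\alpha|$. For $0<r\le\kappa$ we have $\spk{\mu+r\omega}\ge r$ and
$\kappa\le\spk{\eta,\mu+r\omega}\le2\kappa$. Hence $\|\varphi^{(j)}(r)\|\le C(\kappa/r)^J\kappa^{e-j}$ for every
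$j$, and Taylor's formula at $r=\kappa$ gives
 $$\|\varphi(0)\|\le\sum_{j=0}^J\kappa^j\|\varphi^{(j)}(\kappa)\|
   +\int_0^\kappa r^J\|\varphi^{(J+1)}(r)\|\,dr\le C\kappa^e.$$
Thus $k\in R^d$, and each semi-norm of $k$ in $R^d$ is controlled by finitely many of the given ones.

\end{document}
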